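\documentclass[reprint,tightenlines,aps,prl,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\Neff}{N_{\rm eff}}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Optimal ringdown analysis of GW250114-like signals with thinned overtone fits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tightest constraints on the $(2,2,0)$ quasinormal mode of GW250114 use waveforms calibrated in general relativity (GR) to account for the early ringdown. In this work, we find the best precision attainable without such a calibration, when the signal contains infinitely many overtones with bounded but unknown amplitudes. We construct a fit that keeps all low overtones and a thinning subset of the higher ones. At large signal-to-noise ratio $\rho$, its bias is negligible and its covariance equals that of an ideal fit with $(\ln\rho)/\pi$ modes. We prove that no method, with or without denoising, improves on this, even by a constant factor. The errors fall as $1/\rho$ up to a power of $\ln\rho$, whereas a two-mode fit is limited to about $\rho^{-4/5}$ for the fundamental and $\rho^{-2/5}$ for the first overtone. Every least-squares fit with consecutive overtones is asymptotically suboptimal, whatever its start time. The results are analytic, and we report no new measurement.
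\end{abstract}

\maketitle

\paragraph{Introduction}
GW250114, observed by the two LIGO detectors on January 14, 2025, has a post-merger signal-to-noise ratio (SNR) of about $40$ and gives the best view so far of a ringing black hole (BH)~\cite{area,spec}. General relativity (GR) predicts the frequencies and damping times of its quasinormal modes (QNMs)~\cite{review}. Tests of this prediction are limited by the overtones as well as by the noise. A fit that starts early is biased by the overtones it omits, and a fit that starts late loses signal.

Previous analyses handle this in two ways. Time-domain fits and rational filters keep the first few modes and vary the start time~\cite{spec,isi,ma}. The more precise results use a calibration in GR. The \texttt{pSEOBNR} analysis absorbs the overtones into calibrated amplitudes and finds $\delta f_{220}=0.02\pm0.02$ and $\delta\tau_{220}=-0.01^{+0.10}_{-0.09}$~\cite{spec}; catalog bounds are given in~\cite{gwtc5}. Kumar, Dutta Roy and Klimenko~\cite{source} fit two modes to a denoised waveform from $2\,t_{M_f}$ after the peak, where $t_{M_f}=GM_f/c^3$. They obtain $\delta f_{220}=0.004^{+0.022}_{-0.023}$ and $\delta\tau_{220}=0.010^{+0.096}_{-0.087}$. Their method, \texttt{RingCWB}, compensates for the early start with corrections of $4\%$ and $7\%$, respectively, taken from GR simulations~\cite{ringcwb}. The frequency correction already exceeds the quoted error.

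The trade-off between mode content and start time has been studied numerically~\cite{giesler,bhagwat,high}. Closest to our setting, Redondo-Yuste, Yi and Berti~\cite{limits} place Gaussian priors on hundreds of amplitudes. With the frequencies held fixed, they find that the number of detectable modes grows as the logarithm of the SNR.

In this work we solve the corresponding problem for the frequencies and damping times. We give a fit that needs no calibration, show that it outperforms all fits with consecutive overtones, and prove that it is asymptotically optimal. The improvement is in the method and its guarantee. We have not analyzed strain data, and we do not narrow the published intervals above. Our tools are classical: spectral factorization~\cite{wiener}, rational interpolation~\cite{walsh}, two-point lower bounds~\cite{donoho}, and constrained equilibrium measures~\cite{rakhmanov}.

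\paragraph{Ringdown Model}
Let $s_n=\gamma_n-2\pi i f_{22n}$, with $\gamma_n=1/\tau_{22n}$, be the GR predictions, which we treat as exactly known. Let $\tilde s_n$ be the true values. For $t>0$ the signal is
\begin{equation}
\label{eq:model}
h(t)=\sum_{n\ge0}c_ne^{-\tilde s_nt}+\cc,\qquad
\sum_{n\ge1}|c_n|^2\le E^2|c_0|^2,
\end{equation}
where $E>0$ is fixed and the amplitudes are unknown. For $t<0$ it is an arbitrary function of finite energy. We write $\delta=\tilde s_0-s_0$. To first order, $\delta f_{220}=-\mathrm{Im}\,\delta/(2\pi f_{220})$ and $\delta\tau_{220}=-\mathrm{Re}\,\delta/\gamma_0$. We make three assumptions.

(A1) There is one data stream. Its noise is stationary and Gaussian, with a two-sided spectrum $S(\omega)$ bounded above and away from zero.

(A2) $s_n=n\Delta+O(1)$ for some $\Delta>0$. The points $s_n,\bar s_n$ are uniformly separated, and $0<\gamma_0<\gamma_1<\gamma_n$ for $n\ge2$. Linear growth of this kind is the known high-overtone behavior of Kerr~\cite{keshet}.

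(A3) The $\tilde s_n$ are functions of $\delta$ with $|\tilde s_n-s_n|\le C(n+1)|\delta|$. This models overtones tied to the remnant mass and spin.

Let $\rho\propto|c_0|$ be the SNR of the fundamental on $t>0$, and let $L=\ln\rho$. Constants $C$ are independent of $\rho$ and $n$. The symbol $\asymp$ means equality up to such constants, and $\|\cdot\|$ is the norm of $L^2(0,\infty)$.

A \emph{fit} is specified by a finite set of modes $\cS\ni0$ and a start time $t_0\ge0$. It is the noise-weighted least-squares fit on $t>t_0$ of the templates $e^{-s_nt}$, $n\in\cS$, with free amplitudes, together with $-c_0\delta\,te^{-s_0t}$ and the conjugates. This is the usual mass--spin fit linearized about the fundamental tone. We call it \emph{consecutive} if $\cS=\{0,\dots,N-1\}$. The model of~\cite{source} has $N=2$.

The fit measures the product $c_0\delta$. An amplitude fit of two modes from $t_0=L/(2\gamma_1)$ gives $c_0$ and $c_1$ with errors $o(|c_0|)$ in the regime studied below. We may therefore normalize by their true values.

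Every fit can be solved exactly. Define
\begin{align}
H(s)&=\exp\Big[\frac1{2\pi}\int_{-\infty}^{\infty}\frac{s\ln S(\omega)}{s^2+\omega^2}\,d\omega\Big],\\
B(s)&=\prod_{j\in\cS}B_j(s),\quad
B_j(s)=\frac{(s_j-s)(\bar s_j-s)}{(s_j+s)(\bar s_j+s)},\\
G(s)&=B(s)\,e^{-st_0}/H(s).
\end{align}
Both $H$ and $1/H$ are bounded and analytic for $\mathrm{Re}\,s>0$, and $|H(i\omega)|^2=S(\omega)$. The factor $B$ is the rational filter of~\cite{ma}, with $|B(i\omega)|=1$.

Consider the filters supported on $t>t_0$ that annihilate the modes in $\cS$. By the Paley--Wiener theorem, their Laplace transforms are exactly the products $GV$, where $V$ is the transform of some $v\in L^2(0,\infty)$. Since $|G(i\omega)|^2S(\omega)=1$, such a filter has noise variance $\|v\|^2$. Its response to $e^{-st}$ is $G(s)V(s)$. The outputs are therefore distributed as $\int_0^\infty vy\,dt$, where
\begin{equation}
\label{eq:reduced}
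y(t)=\sum_nc_nG(\tilde s_n)e^{-\tilde s_nt}+\cc+\text{unit white noise}.
\end{equation}
By the Gauss--Markov theorem, the fit reduces to fitting $c_0\beta\delta\,e^{-s_0t}+\cc$ to $y$, with $\beta=G'(s_0)$. Its inverse covariance is the quadratic form
\begin{equation}
\label{eq:fisher}
q(\delta)=\frac{|c_0\beta\delta|^2}{\gamma_0}+\mathrm{Re}\,\frac{(c_0\beta\delta)^2}{s_0}\asymp|c_0\beta\delta|^2 .
\end{equation}

Let $b$ be the worst-case bias at $\delta=0$, measured in standard deviations by $\sqrt q$. For every omitted mode $n$,
\begin{equation}
\label{eq:bias}
\frac{\sqrt{2\gamma_0}\,|G(s_n)|}{|s_n+\bar s_0|}\le\frac{b}{E|c_0|}\le\sum_{j\notin\cS}\sqrt{\frac2{\gamma_j}}\,|G(s_j)| .
\end{equation}
The upper bound is the triangle inequality. For the lower bound, excite only overtone $n$, project Eq.~\eqref{eq:reduced} on $e^{-s_0t}$, and choose the phase of $c_n$ so that the mode and its conjugate add.

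By (A2), $B_j(s_0)=e^{-4s_0/(j\Delta)}[1+O(j^{-2})]\ne0$ for $j\ge1$. Fitting a high overtone $j$ thus costs as much as delaying the start by $4/(j\Delta)$. With $\gamma_{\rm E}$ Euler's constant, define the effective number of modes by
\begin{equation}
\ln\Neff=\frac{\Delta t_0}4+\sum_{j\in\cS,\,j\ge1}\frac1j-\gamma_{\rm E}.
\end{equation}
Then $|\beta|\asymp\Neff^{-\kappa}$ for every fit, where $\kappa=4\gamma_0/\Delta$. If the first omitted mode tends to infinity, we have more precisely
\begin{equation}
\label{eq:beta}
\beta=\beta_\infty\Neff^{-4s_0/\Delta}\,[1+o(1)],
\end{equation}
where $\beta_\infty\ne0$ does not depend on the fit. The corresponding form is
\begin{equation}
q_N(\delta)=\int_{(4/\Delta)\ln N}^\infty\big(c_0\beta_\infty\delta\,e^{-s_0t}+\cc\big)^2dt
\end{equation}
with $N=\Neff$. Let $\sigma_N$ be the standard deviation that $q_N$ assigns to $\delta f_{220}$ or to $\delta\tau_{220}$. It increases with $N$. Asymptotically, it is the error of a fit with $N$ consecutive modes from $t_0=0$ if no other modes exist.

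\paragraph{Results}
Set
\begin{equation}
\label{eq:main}
N_*=\frac{\ln\rho}{\pi},\qquad
\sigma_*=\sigma_{N_*}\asymp\frac{(\ln\rho)^{\kappa}}{\rho},
\end{equation}
and let $z\simeq1.645$ be the Gaussian $95\%$ quantile. We call a signal of the form~\eqref{eq:model} \emph{allowed} if $q_{N_*}(\delta)\le R^2$, where $R\ge2$ is any fixed number of standard deviations. The following statements hold as $\rho\to\infty$.

(i) \emph{Attainability.} There are fits whose error is asymptotically Gaussian with zero mean and standard deviation $\sigma_*$, uniformly over allowed signals. They give $90\%$ intervals of half-width $z\sigma_*$.

(ii) \emph{Optimality.} Take any upper limit computed from the whole data stream that holds with probability at least $95\%$ for every allowed signal. When the ringdown is the pure GR fundamental, this limit is at least $[1-o(1)]z\sigma_*$ with probability at least $1/2$. The same holds for lower limits, with the sign reversed.

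(iii) \emph{Consecutive fits are worse.} A consecutive fit whose worst-case bias in $\delta$ is $O(\sigma_*)$ has standard deviation at least $[1-o(1)]\sigma_{\mu N_*}$, where
\begin{equation}
\mu=\frac\pi4\min_{\theta>0}\frac{\cosh\theta}{\theta}=1.185\ldots
\end{equation}
Its error ellipse is thus larger in area by at least $\mu^{2\kappa}-o(1)$. If $N$ is fixed, then for every start time the statistical error or the worst-case bias is at least of order $\rho^{-(1-\gamma_0/\gamma_N)}$.

The low Kerr overtones have $\gamma_n\approx(2n+1)\gamma_0$, so the last bound is about $\rho^{-4/5}$ for two modes. A fixed correction cannot remove the worst-case bias, because the bias changes sign with the overtone amplitudes. Statement (ii) covers denoising and Bayesian methods, since their outputs are functions of the data.

The fits in (i) are \emph{thinned}. They keep overtone $n$ with density $\nu(n/n_c)$, where
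\begin{equation}
\nu(u)=
\begin{cases}
1,&u\le1,\\
(2/\pi)\arcsin(1/u),&u>1.
\end{cases}
\end{equation}
Precisely, $\cS$ consists of $0$ and of those $1\le n\le Kn_c$ at which the integer part of $\int_0^n\nu(u/n_c)\,du$ increases. We take
\begin{equation}
\label{eq:choice}
n_c=(1+\eta)\frac{L}{2\pi},\qquad t_0=\frac{10}{K\Delta}.
\end{equation}
In the proofs $\eta>0$ and $K>1$ are fixed, and constants may depend on them. At the end we let $\eta\to0$ and $K\to\infty$ sufficiently slowly with $\rho$.

\paragraph{Sub-dominant modes}
All three statements rest on an estimate of the leakage of an overtone into the fit. Suppose that $\cS\subset[0,Kn_c]$ has density $\lambda(n/n_c)\in[0,1]$, up to an $O(1)$ error in its counting function. Define
\begin{equation}
U_\lambda(x)=\int_0^\infty\lambda(u)\ln\Big|\frac{x+u}{x-u}\Big|\,du .
\end{equation}
We claim that, for $n\notin\cS$,
\begin{equation}
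\label{eq:leak}
\ln|B(s_n)|=-2n_cU_\lambda(n/n_c)+O\big(\ln(n_c+n)\big).
\end{equation}
For $n\in\cS$ with $n\ge1$, the same estimate holds for $\ln|B'(s_n)|$.

Indeed, for $j\ne n$, (A2) gives
\begin{equation}
\ln|B_j(s_n)|=-2\ln\Big|\frac{n+j}{n-j}\Big|+O\Big(\frac1{|n-j|}\Big),
\end{equation}
and these errors sum to $O(\ln(n_c+1))$. As a function of real $j$, the logarithm on the right has total variation $O(\ln(n+1))$ on $|j-n|\ge1$. Its integral over $|j-n|<1$ is of the same order. Summation by parts therefore replaces the sum by the integral with the stated error. For $n\in\cS$, the remaining factor $|B_n'(s_n)|\asymp n^{-2}$ is absorbed in that error.

We need two potentials. If $\lambda$ is the indicator of $[0,Y]$, direct integration gives
\begin{equation}
\label{eq:UY}
\begin{split}
U_Y(x)&=x\ln\Big|\frac{Y^2}{x^2}-1\Big|+Y\ln\Big|\frac{x+Y}{x-Y}\Big|,\\
U_Y'(x)&=\ln\Big|\frac{Y^2}{x^2}-1\Big|.
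\end{split}
\end{equation}
The density $\nu$ is the average of these indicators over $Y=1/\sin\varphi$, with $\varphi$ uniform on $(0,\pi/2)$. Hence
\begin{equation}
U_\nu'(x)=\frac2\pi\int_0^{\pi/2}\ln\frac{|x^{-2}-\sin^2\varphi|}{\sin^2\varphi}\,d\varphi .
\end{equation}
The average of $\ln|c-\sin^2\varphi|$ equals $-2\ln2$ for all $0\le c\le1$ and increases for $c>1$. So $U_\nu$ increases on $(0,1)$ and is constant beyond. Since $\nu(u)\le1/u$, dominated convergence as $x\to\infty$ shows that the constant is $(2/\pi)I(\infty)=\pi$, where
\begin{equation}
I(x)=\int_0^x\ln\Big|\frac{1+u}{1-u}\Big|\frac{du}u .
\end{equation}

Let $\nu_K$ be $\nu$ cut off at $K$. The removed part contributes at most $I(x/K)$ to the potential. The function $I$ is convex on $[0,1]$, with $I(1)=\pi^2/4$ and $I(\infty)=\pi^2/2$, so $I(x)\le\pi^2x/2$. Therefore
\begin{equation}
\label{eq:Ubounds}
\begin{aligned}
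U_{\nu_K}(x)&\le\pi &&(x>0),\\
U_{\nu_K}(x)&\ge\pi-\pi^2x/(2K) &&(x\ge1).
\end{aligned}
\end{equation}
Finally, $\int_1^\infty\nu\,du/u$ is the average of $-\ln\sin\varphi$, which is $\ln2$. For a thinned fit with $0\le t_0\le10/(K\Delta)$, it follows that
\begin{equation}
\label{eq:Nthin}
\Neff/n_c\to2\quad\text{as $n_c\to\infty$ and then $K\to\infty$}.
\end{equation}

\paragraph{Attainability}
Use the parameters~\eqref{eq:choice}. Every omitted mode has $n>n_c$, so Eqs.~\eqref{eq:leak} and~\eqref{eq:Ubounds} give
\begin{equation}
|G(s_n)|\le(n_c+n)^C\rho^{-1-\eta}e^{-(10-\pi^2)n/K}.
\end{equation}
Since $\pi^2<10$, Eq.~\eqref{eq:bias} yields $b=O(L^C\rho^{-\eta})\to0$.

For $\delta\ne0$, the fundamental contributes $G(\tilde s_0)=\beta\delta[1+O(L|\delta|)]$ to Eq.~\eqref{eq:reduced}. This reproduces the template up to $o(1)$ in norm, because $|\delta|=O(L^\kappa/\rho)$.

It remains to control the shifts of the overtones. Fix $\gamma'\in(\gamma_0,\gamma_1)$. We use the identity
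\begin{equation}
\Big|\frac{s_j-s}{\bar s_j+s}\Big|^2=1-\frac{4\gamma_j\,\mathrm{Re}\,s}{|\bar s_j+s|^2}.
\end{equation}
For $\mathrm{Re}\,s\ge\gamma'$ it implies
\begin{equation}
\begin{split}
|B(s)|&\le\exp\Big[-\sum_{j\le n_c}\frac{4\gamma'\gamma_j}{(|s_j|+|s|)^2}\Big]\\
&\le C\big(|s|/(n_c\Delta)\big)^{4\gamma'/\Delta}.
\end{split}
\end{equation}
Apply Cauchy's estimate to $G'$ on the segment from $s_n$ to $\tilde s_n$. The factor $e^{-st_0}$ makes the sum over $n$ converge, and (A3) gives
\begin{equation}
\label{eq:shift}
\sum_{n\ge1}|c_n|\,|G(\tilde s_n)-G(s_n)|\le C\rho|\delta|L^{-4\gamma'/\Delta}\to0 .
\end{equation}
The total bias is thus $o(1)$ standard deviations. By Eq.~\eqref{eq:Nthin}, $\Neff/N_*\to1$ as $\eta\to0$ and $K\to\infty$. With Eq.~\eqref{eq:beta}, this proves (i).

\paragraph{Optimality}
We construct a signal with $\delta\ne0$ that mimics the pure GR tone $c_0e^{-s_0t}+\cc$ Take the thinned set with $n_c=(1-\eta)L/(2\pi)$ and $t_0=0$. Choose the $\delta$ that maximizes the deviation parameter on the ellipse $q_{\Neff}(\delta)=(1-\eta)^2z^2$. The maximum is $(1-\eta)z\sigma_{\Neff}$.

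Now build $B$ from the shifted frequencies $\tilde s_j$, $j\in\cS$. They differ from $s_j$ by $O(L|\delta|)=o(1)$, so Eq.~\eqref{eq:leak} still applies. With $\zeta$ running over the zeros of $B$, set
\begin{equation}
\label{eq:resid}
r_s(t)=e^{-st}-\sum_\zeta\frac{B(s)}{(s-\zeta)B'(\zeta)}\,e^{-\zeta t}.
\end{equation}
Its Laplace transform is $B(s)B(p)/(p+s)$, as one sees by comparing residues with the help of $B(-p)=1/B(p)$. Let $g=c_0r_{s_0}/H(s_0)+\cc$ Since $|B(i\omega)|=1$,
\begin{equation}
\begin{split}
\|g\|^2&=\Big\|\frac{c_0B(s_0)}{H(s_0)}e^{-s_0t}+\cc\Big\|^2\\
&=[1+o(1)]\,q_{\Neff}(\delta)<z^2 .
\end{split}
\end{equation}

Let $\hat g$ be the Laplace transform of $g$, and let $k(t)$ be the function on the whole line with Fourier transform $H(-i\omega)\hat g(i\omega)$. Its matched-filter SNR in the full data stream is exactly $\|g\|$. The function $[H(-p)-H(\zeta)]/(p+\zeta)$ is analytic and decaying in the left half-plane, so it contributes only at $t<0$. Hence, for $t>0$, $k$ is $g$ with each exponential $e^{-\zeta t}$ multiplied by $H(\zeta)$, including those with $\zeta=s_0,\bar s_0$.

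Subtracting $k$ from the GR signal therefore cancels the GR tone for $t>0$ and leaves only shifted modes. By Eq.~\eqref{eq:resid}, the new fundamental has amplitude $c_0[1+o(1)]$. By Eqs.~\eqref{eq:leak} and~\eqref{eq:Ubounds}, the $O(L)$ new overtones have relative amplitudes at most
\begin{equation}
\frac{C|\delta|}{|B'(\tilde s_n)|}\le L^C\rho^{-1}e^{2\pi n_c}=L^C\rho^{-\eta}.
\end{equation}
The new signal is thus allowed for large $\rho$.

For this signal, the upper limit reaches its true deviation with probability at least $\Phi(z)=0.95$, where $\Phi$ is the Gaussian distribution function. By the Neyman--Pearson lemma, the same event has probability at least $\Phi(z-\|g\|)\ge1/2$ for the GR signal. Letting $\eta\to0$ and $K\to\infty$ proves (ii).

\paragraph{Consecutive fits}
Write $e^{\Delta t_0/4}=\cosh\theta$, so that $\Neff\asymp N\cosh\theta$. By passing to subsequences we may assume $\Neff=O(L)$, since the first claim of (iii) is immediate when $\Neff/L\to\infty$. Then $t_0$ and $\theta$ are $O(\ln L)$. A bias of $O(\sigma_*)$ implies $b=O(L^\kappa)$. By Eq.~\eqref{eq:bias}, every omitted mode $n=O(L)$ must then satisfy
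\begin{equation}
\label{eq:need}
\ln|G(s_n)|\le-L+O(\ln L).
\end{equation}

Suppose first that $\theta\ge1/2$. At $x=\coth\theta$, Eq.~\eqref{eq:UY} gives $2U_1(x)+\Delta t_0x=4\theta$. Apply Eq.~\eqref{eq:leak} with $n_c=N$ and $n=\lceil Nx\rceil$. Since $U_1$ decreases for $x>1$,
\begin{equation}
\ln|G(s_n)|\ge-4N\theta-O(\ln L).
\end{equation}
Comparison with Eq.~\eqref{eq:need} gives $4N\theta\ge L-O(\ln L)$. In particular $N\to\infty$, so Eq.~\eqref{eq:beta} applies, and
\begin{equation}
\Neff\ge[1-o(1)]\frac{L\cosh\theta}{4\theta}\ge[1-o(1)]\,\mu N_* .
\end{equation}
If $\theta<1/2$, then $|G(s_n)|$ exceeds its value at $\theta=1/2$. The same argument gives $N\ge[1-o(1)]L/2$, which is larger than $\mu N_*\approx0.377L$.

For fixed $N$, the statistical error is $\asymp e^{\gamma_0t_0}/\rho$. By Eq.~\eqref{eq:bias}, the worst-case bias is at least of order $e^{-(\gamma_N-\gamma_0)t_0}$. The larger of the two is smallest when $e^{\gamma_Nt_0}\asymp\rho$, which completes the proof of (iii).

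\paragraph{BH spectroscopy}
The same thinned set is optimal for the first overtone. Let $\delta_1=\tilde s_1-s_1$ be an independent parameter, with $c_1/c_0$ fixed and $0<|c_1/c_0|<E$, and keep (A3) for $n\ge2$. We add the template $-c_1\delta_1te^{-s_1t}$. By Eq.~\eqref{eq:reduced}, the inverse covariance becomes
\begin{equation}
\big\|c_0G'(s_0)\delta\,e^{-s_0t}+c_1G'(s_1)\delta_1e^{-s_1t}+\cc\big\|^2 ,
\end{equation}
and Eq.~\eqref{eq:beta} holds for $G'(s_1)$ with $s_1$ in place of $s_0$ and a different constant.

The proofs of (i) and (ii) need two changes. In Eq.~\eqref{eq:shift}, the sum starts at $n=2$ and $\gamma'$ is taken just above $\gamma_1$. In (ii), the GR signal contains both tones, and Eq.~\eqref{eq:resid} is applied to each. The optimal joint covariance is again that of $N_*$ modes, and
\begin{equation}
\sigma(\delta f_{221})\asymp\sigma(\delta\tau_{221})\asymp\frac{(\ln\rho)^{4\gamma_1/\Delta}}{\rho}.
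\end{equation}

For comparison, consider a fit with only two independent modes, as used in~\cite{source,spec}. Its statistical error on $\delta_1$ is $\asymp e^{\gamma_1t_0}/\rho$. The transform of $r_s$ vanishes at every $\zeta$, so the coefficients in Eq.~\eqref{eq:resid} are those of the least-squares projection. None of them vanishes at $s=s_2$. The worst-case bias on $\delta_1$ is therefore at least of order $e^{-(\gamma_2-\gamma_1)t_0}$. For every start time, the total error is at least of order $\rho^{-(1-\gamma_1/\gamma_2)}\approx\rho^{-2/5}$.

\paragraph{Application to GW250114}
The asymptotic results involve $\ln\rho$ and need not be accurate at present SNRs. To illustrate the size of the gain today, we use an idealized model with white noise and $s_n=s_0+2n\gamma_0$, and we neglect overlaps between positive and negative frequencies. Then
\begin{equation}
B(s_0+2\gamma_0p)=\prod_{j\in\cS}\frac{j-p}{j+1+p}.
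\end{equation}
Put $X=e^{-2\gamma_0t_0}$ and $P=\prod_{j\in\cS,\,j\ge1}(1+1/j)$. Projecting $e^{-s_nt}$ on $e^{-s_0t}$ gives the coefficient $1/(n+1)$. Equation~\eqref{eq:reduced} then gives worst-case root-mean-square errors of $F/(\pi f_{220}\tau_{220}\rho)$ for $\delta f_{220}$ and $2F/\rho$ for $\delta\tau_{220}$, where
\begin{equation}
\label{eq:F}
F^2=P^2\Big[\frac1X+E^2\rho^2\sum_{n\notin\cS}\frac{X^{2n}B(s_n)^2}{(n+1)^2}\Big].
\end{equation}
Here the bias is evaluated at $\delta=0$.

We take $f_{220}=249$~Hz and $\tau_{220}=4.1$~ms~\cite{source}, $t_{M_f}=0.337$~ms~\cite{spec}, and $t=0$ at the peak. We set $E=10$, the fiducial overtone scale of~\cite{limits}, and use the representative value $\rho=50$. Table~\ref{tab:F} lists the resulting values of $F$. Consecutive fits with $N\ge5$ have $F>P\ge5$. The thinned set $\{0,1,3,5\}$ thus reduces the error by about $8\%$ relative to the best consecutive fit. It reduces it about elevenfold relative to an uncorrected two-mode fit from $2\,t_{M_f}$.

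\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{9pt}
\begin{tabular}{l r r r}
\hline\hline
Modes $\cS$ & $t_0/t_{M_f}$ & $X$ & $F$\\
\hline
$\{0,1\}$ & $2.0$ & $0.72$ & $50$\\
$\{0\}$ & $21$ & $0.032$ & $6.87$\\
$\{0,1\}$ & $9.8$ & $0.20$ & $5.03$\\
$\{0,1,2\}$ & $5.4$ & $0.41$ & $4.99$\\
$\{0,1,2,3\}$ & $3.3$ & $0.58$ & $5.48$\\
$\{0,1,3\}$ & $5.6$ & $0.40$ & $4.68$\\
$\{0,1,3,5\}$ & $3.1$ & $0.60$ & $4.61$\\
\hline
\end{tabular}
\caption{The error factor of Eq.~\eqref{eq:F} in the idealized model with $E\rho=500$. In every row but the first, the start time is close to the best one for that set of modes.}
\label{tab:F}
\end{table}

The lower bound is also explicit in this model. Take $\cS=\{0,1,2,3\}$ in Eq.~\eqref{eq:resid} and shift all angular frequencies by $2\gamma_0\xi$. The product for $|B|$ telescopes, so $\|g\|=\rho\xi/\sqrt{16+\xi^2}$. The three overtone amplitudes are at most $(15,\,45/2,\,35/3)\,\xi|c_0|$. For $\xi=0.13$ we have $\|g\|<z$, a frequency shift of $4\%$, and an amplitude norm below $4|c_0|$. In this model, no method valid for $E\ge4$ has median limits on $\delta f_{220}$ tighter than $\pm0.04$ for a pure tone. This suggests that the published intervals of about $\pm0.02$ draw much of their precision from the GR calibration. It does not imply that they are incorrect.

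\paragraph{Conclusion}
We determined the best asymptotic precision for the fundamental QNM and its first overtone when the overtone amplitudes are known only to be bounded. It equals that of an ideal fit with $(\ln\rho)/\pi$ modes. A thinned set of overtones attains it without GR-calibrated corrections, and consecutive fits do not. The results assume a pure QNM sum, so tails, nonlinear modes, other multipoles and uncertainty in the GR prediction remain to be included. Applying the thinned fit to the strain data of GW250114 is left for future work.

\end{document}
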